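\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Sharp bounds for the fibers of higher order Gauss maps}
\author{Claude}
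\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zak's finiteness theorem to Gauss maps of order $k$, with no assumption of jet spannedness. Suppose that the $k$-th Gauss map of a complex projective $n$-fold has an image of dimension $m>0$, and that its general fiber avoids the singular points and the inflection points. We show that $n\le\binom{m+k-1}{k}$ and that $n-m$ is at most the number of Laplace equations of order at most $k$. Both bounds are sharp. In fact, for $k\ge3$ every fibration of smooth projective varieties that satisfies the first bound is such a Gauss map, with equality in the second. We also characterize the lattice sets with degenerate $k$-th Gauss map, answering a question of Di Rocco, Jabbusch and Lundman, and we prove that the $k$-th Gauss map of an uninflected toric variety is either constant or finite and birational.
\end{abstract}

\maketitle

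\section{Introduction}

Let $X\subset\PP^N$ be an irreducible nondegenerate complex projective variety of dimension $n$. The derivatives of order at most $k$ of a local parametrization at a smooth point $x$ span the osculating space $\Osc^k_x$. Let $U_k$ be the open set of smooth points at which this space has its largest dimension, and write that dimension as $\binom{n+k}{k}-1-\delta_k$. Thus $\delta_k$ counts the independent \emph{Laplace equations} of order at most $k$ satisfied by $X$. The \textbf{Gauss map of order $k$} is the morphism $\gamma^k\colon x\mapsto\Osc^k_x$ from $U_k$ to a Grassmannian. We call $X$ \textbf{$k$-uninflected} if $U_k=X$.

A variety is $1$-uninflected exactly when it is smooth, and Zak's theorem \cite{Zak} says that $\gamma^1$ is then constant or finite; see also \cite{Ran}. The fibers of $\gamma^k$ for $k\ge2$ were studied by Castellani \cite{Ca}, Piene \cite{Pi} and Franco and Ilardi \cite{FrI}, who found that they need not be linear. De Poi and Ilardi \cite{DI} expressed the dimension of the general fiber in terms of the $(k+1)$-th fundamental form. The closest global result is due to Di Rocco, Jabbusch and Lundman \cite{DJL}. They proved that $\gamma^k$ is constant or finite when $X$ is $k$-jet spanned, that is, when $U_k=X$ and $\delta_k=0$.

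The condition $\delta_k=0$ is automatic for $k=1$. For $k\ge2$ it is a strong extra requirement: it excludes scrolls, Segre varieties, Grassmannians, and all varieties with $N<\binom{n+k}{k}-1$. In this paper we ask what remains of Zak's theorem without it.

\begin{theorem}\label{main}
Assume that $\gamma^k$ is not constant. Let $Z\subset U_k$ be a complete irreducible subvariety, of codimension $e$ in $X$, which is contracted by $\gamma^k$. Assume one of the following:
\begin{enumerate}[(a)]
\item $k\le2$;
\item $\Osc^{k+1}_x\ne\Osc^k_x$ for some $x\in Z$, as is the case if $Z$ contains a general point of $X$;
\item $\delta_k=0$ or $e=1$.
\end{enumerate}
Then
\[
\dim Z\le\delta_k\qquad\text{and}\qquad n\le\binom{e+k-1}{k}.
\]
\end{theorem}

For smooth $X$ and $k=1$ either inequality is Zak's theorem. For $k$-jet spanned $X$ the first one is the finiteness theorem of \cite{DJL}. For an arbitrary $X$, a general fiber that exceeds either bound must run into singular points or inflection points, and Corollary~\ref{focal} estimates the dimension of their locus.

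One might hope that a better argument would give finiteness for every uninflected variety. It cannot: the inequalities of Theorem~\ref{main} are exact.

\begin{theorem}\label{realize}
Let $\pi\colon X\to Y$ be a surjective morphism of smooth projective varieties of dimensions $n>m\ge1$. Let $k\ge3$, or let $k=2$ and $n-m\ge4$.
\begin{enumerate}[(i)]
\item If $n\le\binom{m+k-1}{k}$, then there are embeddings of $X$ in $\PP^N$ and of $Y$ in the dual space for which $\gamma^k=\pi$, the general fiber of $\pi$ lies in $U_k$, and $\delta_k=n-m$.
\item If $\pi$ is smooth and $n\le\binom{m+k-1}{k}-m$, then there are such embeddings for which $\gamma^k=\pi$ and $X$ is $k$-uninflected.
\end{enumerate}
\end{theorem}

For $k\ge3$, therefore, $\pi$ is a $k$-th Gauss map with uninflected general fiber \emph{if and only if} $n\le\binom{m+k-1}{k}$. The geometry of $X$, of $Y$ and of the fibers plays no role. This recalls Fukasawa's theorem \cite{Fu} that in positive characteristic every projective variety is a general fiber of a classical Gauss map.

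Section~\ref{sec:toric} treats the toric variety $X_A$ of a finite lattice set $A$. Furukawa and Ito \cite{FuI} showed that $\gamma^1$ is degenerate only if $X_A$ is a join, and the analogous problem in higher order is posed at the end of \cite{DJL}. Call a partition of $A$ \emph{$k$-separated} if, given a polynomial of degree at most $k$ for each part, some single polynomial of degree at most $k$ agrees with each of them on its part.

\begin{theorem}\label{toric}
Let $A$ be a finite set which affinely generates $\ZZ^n$.
\begin{enumerate}[(i)]
\item The general fiber of $\gamma^k$ on $X_A$ has positive dimension if and only if the level sets of some nonzero linear form give a $k$-separated partition of $A$.
\item If $X_A$ is $k$-uninflected, then $\gamma^k$ is either constant or finite and birational onto its image.
\end{enumerate}
\end{theorem}

Part (ii) was proved in \cite{DJL} for $k$-jet spanned line bundles.

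\subsection*{Future directions}
Two questions are not settled here. The first is whether Theorem~\ref{main} holds for $k\ge3$ without (b) or (c). Only special fibers are at stake, and Proposition~\ref{bound} covers some more of them. The second is whether a smooth fibration with $\binom{m+k-1}{k}-m<n\le\binom{m+k-1}{k}$ can be the Gauss map of a variety that is uninflected everywhere, and if so which ones can.

\subsection*{Conventions}
The ground field is $\CC$ and $k\ge1$. We write $L=\sO_X(1)$, and $V\subset H^0(X,L)$ for the space of linear forms. Embeddings need not be linearly normal. We put
\[
h_k(r)=\dim\Sym^k\CC^r=\binom{r+k-1}{k}.
\]
The function $h_k(r)-r$ is nondecreasing for $r\ge1$.

\section{Definitions and background}

\subsection{Osculating spaces}
On the smooth locus of $X$, let $\Omega$ be the cotangent bundle and let $j_k\colon V\otimes\sO\to J_k(L)$ be the map that takes a section to its $k$-jet. Its kernel at $x$ is
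\[
K_x=\{s\in V: \ord_xs\ge k+1\},
\]
and $\Osc^k_x$ is the linear space cut out by $K_x$. Over $U_k$ the image of $j_k$ is a subbundle $E\subset J_k(L)$ of corank $\delta_k$. For $x\in U_k$ put
\[
G_x=E_x\cap(\Sym^k\Omega_x\otimes L_x).
\]
This space has codimension at most $\delta_k$ in $\Sym^k\Omega_x\otimes L_x$.

If $\gamma^k$ is not constant, then $K_x\neq0$ for all $x\in U_k$, and $\Osc^{k+1}_x\ne\Osc^k_x$ for general $x$. To see the latter, suppose that for all $x$ in an open set every element of $K_x$ vanishes to order at least $k+2$ at $x$. Then the derivative of a local section of the bundle $\ker j_k$ is again a section of that bundle, so $K_x$ is constant.

\subsection{Initial forms}
The \emph{essential space} of a form $\sigma\in\Sym^\nu\Omega_x$ is the smallest subspace $S\subset\Omega_x$ with $\sigma\in\Sym^\nu S$. It is spanned by the derivatives of $\sigma$ of order $\nu-1$. The first derivatives of $\sigma$ span a space of dimension $\dim S$.

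At a general point, the next lemma is the classical prolongation property of fundamental forms \cite{GH,DI}. We need it at every point of $U_k$.

\begin{lemma}\label{prolong}
Let $x\in U_k$, and let $s\in V$ have order $\mu>k$ and initial form $\sigma$ at $x$. Then all derivatives of $\sigma$ of order $\mu-k$ belong to $G_x$.
\end{lemma}

\begin{proof}
Trivialize $L$, choose coordinates centered at $x$, and let $v\in\CC^n$. For $|a|=k$ we have $\partial^as(\lambda v)=\lambda^{\mu-k}\partial^a\sigma(v)+O(\lambda^{\mu-k+1})$. For $|a|<k$ we have $\partial^as(\lambda v)=O(\lambda^{\mu-k+1})$. Hence $\lambda^{k-\mu}j_k(s)(\lambda v)$ converges, as $\lambda\to0$, to the jet of the form
\[
\sum_{|a|=k}\partial^a\sigma(v)\frac{u^a}{a!}=\frac{\partial_v^{\,\mu-k}\sigma(u)}{(\mu-k)!}.
\]
The limit lies in $E_x$, because $E$ is a subbundle near $x$. The operators $\partial_v^{\,\mu-k}$ span all homogeneous operators of order $\mu-k$.
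\end{proof}

\section{Fibers of higher order Gauss maps}\label{sec:fibers}

Let $Z\subset U_k$ be a complete irreducible subvariety of positive dimension on which $K_x=K$ is constant. Put $W=V/K$. Then $j_k$ identifies $W\otimes\sO_Z$ with $E|_Z$. We play this trivialization against the ampleness of $L$.

\begin{definition}
A nonzero section $\sigma\in H^0(Z,\Sym^\nu\Omega\otimes L^a)$ is \textbf{admissible of type $(\nu,a)$} if $\nu\ge k$, $\nu>ka$, and for general $x\in Z$ the derivatives of $\sigma(x)$ of order $\nu-k$ lie in $G_x\otimes L_x^{a-1}$.
\end{definition}

Here $\Omega$ is the cotangent bundle of $X$, restricted to $Z$. Let $0\ne s\in K$, and let $\mu=\min_{x\in Z}\ord_xs$ be its multiplicity along $Z$. By Lemma~\ref{prolong}, the $\mu$-jet of $s$ restricts to an admissible section of type $(\mu,1)$. We call it the \emph{initial form of $s$ along $Z$}.

Apply the polarization map $\Sym^\nu\Omega\hookrightarrow\Sym^{\nu-k}\Omega\otimes\Sym^k\Omega$ to an admissible section $\sigma$. The result is a section of $\Sym^{\nu-k}\Omega\otimes L^{a-1}\otimes J_k(L)$. It lies in the subbundle given by $E$ at the general point of $Z$, and hence everywhere on $Z$. So it can be written as
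\begin{equation}\label{polar}
\sum_i g_i\otimes j_k(w_i),\qquad g_i\in H^0(Z,\Sym^{\nu-k}\Omega\otimes L^{a-1}),
\end{equation}
where the $w_i$ form a basis of $W$. The jets $j_k(w_i)$ are independent at each $x\in Z$. Therefore the $g_i(x)$ span the space of derivatives of order $k$ of $\sigma(x)$.

\begin{lemma}\label{descent}
Let $\sigma$ be admissible of type $(\nu,a)$. Then $k$ does not divide $\nu$. If $\nu\equiv1\pmod k$, there is an admissible section of type $(k+1,1)$ whose essential space at every point is contained in that of $\sigma$.
\end{lemma}

\begin{proof}
Choose a nonzero $g_i$ in \eqref{polar}. If $\nu\ge2k$, it is admissible of type $(\nu-k,a-1)$, since its values are derivatives of those of $\sigma$. Repeating this step, we may assume that $k\le\nu<2k$.

If $\nu=k$, then $a\le0$ and $g_i$ is a nonzero section of $L^{a-1}$ on $Z$. This is impossible. If $\nu=k+1$, then $a\le1$, and we multiply $\sigma$ by a nonzero section of $L^{1-a}|_Z$.
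\end{proof}

The next statement is the main step. Its dimension count on a cone is of the kind used to show that degeneracy loci are nonempty; compare \cite{FL}.

\begin{proposition}\label{bound}
Suppose that $0\ne s\in K$ has multiplicity congruent to $1$ modulo $k$ along $Z$. Let $r$ be the dimension of the essential space of its initial form at a general point of $Z$. Then
\[
\dim Z\le\min\{\delta_k,\ h_k(r)-r\}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{descent} gives an admissible section $\sigma$ of type $(k+1,1)$. Let $S_x$ be the essential space of $\sigma(x)$. Since $h_k(r)-r$ is nondecreasing, we may replace $r$ by the general value of $\dim S_x$, which is at least $1$.

The $g_i$ in \eqref{polar} are now global sections of $\Omega|_Z$, and their values span $S_x$. Number them so that $g_1(x),\dots,g_r(x)$ is a basis of $S_x$ for general $x$. For such $x$ consider
\[
H_x=G_x\cap(\Sym^kS_x\otimes L_x).
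\]
This space contains the first derivatives of $\sigma(x)$, and it has codimension at most $\delta_k$ in $\Sym^kS_x\otimes L_x$. Thus
\begin{equation}\label{Hx}
\dim H_x\ge\max\{r,\ h_k(r)-\delta_k\}.
\end{equation}

Regard $L_x^{-1}$ as a line in $V^*$. Let $R$ be the set of triples
\[
(x,u,\alpha)\in Z\times(V^*\otimes W)\times\Sym^k\CC^r
\]
such that $u\in L_x^{-1}\otimes W$ and
\[
j_k(u)(x)=\alpha\bigl(g_1(x),\dots,g_r(x)\bigr)\quad\text{in } L_x^{-1}\otimes J_k(L)_x\supset\Sym^k\Omega_x .
\]
The set $R$ is closed and $Z$ is complete. Hence the image $R'$ of $R$ in $(V^*\otimes W)\oplus\Sym^k\CC^r$ is a closed cone.

The map $j_k$ is injective on $W$ at \emph{every} point of $Z$. So $R'$ meets the linear subspace $\alpha=0$ only at the origin, and $\dim R'\le h_k(r)$.

On the other hand, the fiber of $R$ over a general $x$ is isomorphic to $H_x$. On this fiber $u$ vanishes only at the origin, and a nonzero $u$ determines the point $x$. Hence $\dim R'\ge\dim Z+\dim H_x$ for general $x$. Together with \eqref{Hx} this gives
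\[
\dim Z+\max\{r,\ h_k(r)-\delta_k\}\le h_k(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $Z$ is a point there is nothing to prove, so let $\dim Z>0$. Take $0\ne s\in K$, with multiplicity $\mu$ and initial form $\sigma$ along $Z$. At a smooth point of $Z$, the section $s$ lies in the $\mu$-th power of the ideal of $Z$. So the essential space of $\sigma$ lies in the conormal space of $Z$, and $r\le e$.

In case (a), Lemma~\ref{descent} excludes $k=1$, and shows that $\mu$ is odd if $k=2$. In case (b) we can choose $s$ with $\mu=k+1$. In both cases Proposition~\ref{bound} gives $\dim Z\le\delta_k$ and $n-e\le h_k(e)-e$, as required.

In case (c) we claim that $\sigma^k$ is admissible of type $(k\mu,k)$. If $\delta_k=0$, this holds because $G_x=\Sym^k\Omega_x\otimes L_x$. If $e=1$, then at a general point $\sigma$ is a power of a conormal vector $\tau$, and $\tau^k\otimes L_x\subset G_x$ by Lemma~\ref{prolong}; the claim follows again. This contradicts Lemma~\ref{descent}, so in case (c) the variety $Z$ is a point.
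\end{proof}

In particular, a nonconstant $k$-th Gauss map of a $k$-uninflected surface is finite, for every $k$. For arbitrary varieties we obtain the following statement, in which the empty set has dimension $-1$.

\begin{corollary}\label{focal}
Suppose that the image of $\gamma^k$ has dimension $m>0$, and let $F$ be the closure in $X$ of a component of a general fiber. Then
\[
\dim(F\setminus U_k)\ge\dim F-1-\min\{\delta_k,\ h_k(m)-m\}.
\]
\end{corollary}

\begin{proof}
Let $b=\dim(F\setminus U_k)$. We may assume that $\dim F-b-1>0$. Let $Z$ be a component of the intersection of $F$ with $b+1$ general hyperplanes. It is a complete subvariety of $U_k$ of dimension $\dim F-b-1$, and it passes through a general point of $F$. Some $s\in K$ has multiplicity exactly $k+1$ along $F$, hence along $Z$. At a general point of $Z$, the essential space of its initial form lies in the conormal space of $F$, so $r\le m$. Now apply Proposition~\ref{bound}.
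\end{proof}

For $k=1$ this is the classical fact that a general Gauss fiber of positive dimension meets the singular locus in codimension one.

\section{Fibrations that are Gauss maps}

We prove Theorem~\ref{realize}. The idea is to embed $Y$ first, and then to map $X$ to the $k$-th dual variety of $Y$ in the sense of \cite{Pi}. A point $x$ is sent to a hyperplane that contains the $k$-th osculating space of $Y$ at $\pi(x)$. This forces $\Osc^k_x$ to lie in the hyperplane given by $\pi(x)$. The work lies in showing that, for general choices, $\Osc^k_x$ is this whole hyperplane.

\subsection{The construction}
Put $f=n-m$ and $h_i=h_i(m)$. In case (i) let $T$ be the fiber over a regular value of $\pi$, and in case (ii) let $T=X$. Put $\varepsilon=\dim T$, and define
\[
N=\binom{n+k}{k}-\varepsilon,\qquad \rho=N+1-\binom{m+k}{k}.
\]
We will use the inequalities
\begin{equation}\label{numbers}
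\varepsilon\le h_k-m,\qquad \varepsilon\le fh_{k-1},\qquad \rho\ge2n+2.
\end{equation}
The first is the hypothesis, and it forces $m\ge2$ and $n\ge3$. For the second, note that $\varepsilon\le m+f$. If $k\ge3$ then $h_{k-1}\ge m+1$, and if $k=2$ then $fm\ge m+f$. For the third it suffices that $\binom{n+k}{k}-\binom{m+k}{k}\ge3n+1$. If $k\ge3$ this difference is at least $\binom{n+2}{2}\ge3n+1$. If $k=2$ it equals $fm+f(f+3)/2\ge4m+3f$.

Let $V$ be a vector space of dimension $N+1$. Let $M$ be a very ample line bundle on $Y$ whose sections generate $2k$-jets at each point. A general $\eta\in V\otimes H^0(Y,M)$ embeds $Y$ in the space of lines of $V$, since $N\ge2m+1$. It also induces a surjection $V^*\otimes\sO_Y\to J_k(M)$, since $\rho\ge m$. Let $P_0$ be a dense open set of such $\eta$, and let $\sK_\eta$ be the kernel of the surjection. It is a vector bundle of rank $\rho$.

The bundles $\pi^*\sK_\eta$ form a bounded family. So there is an ample line bundle $L$ on $X$ such that each $\pi^*\sK_\eta\otimes L$ has no higher cohomology, and such that its sections take arbitrary $k$-jets at any one point and arbitrary values at any two points. The pairs
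\[
(\eta,\phi),\qquad \eta\in P_0,\quad\phi\in H^0(X,\pi^*\sK_\eta\otimes L)\subset V^*\otimes H^0(X,L),
\]
form a vector bundle $P$ over $P_0$.

\begin{lemma}\label{embed}
For general $(\eta,\phi)\in P$, the section $\phi$ embeds $X$ in the space $\PP^N$ of lines of $V^*$.
\end{lemma}

\begin{proof}
Fix $\eta$. Vanishing at a given point is a condition of codimension $\rho>n$ on $\phi$. Among nowhere vanishing sections, proportionality of $\phi(x)$ and $\phi(x')$ for given $x\ne x'$ has codimension at least $\rho-1>2n$. So does proportionality of $\phi(x)$ and the derivative of $\phi$ in a given tangent direction at $x$. Pairs of points and tangent directions each depend on at most $2n$ parameters.
\end{proof}

The hyperplane sections of this embedding are the $\langle\phi,v\rangle$ with $v\in V$. If $\kappa$ is a local section of $\sK_\eta$, then $\langle\kappa(t),\eta(u)\rangle$ vanishes to order at least $k+1$ along the diagonal $t=u$. Fixing $u$, we get
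\begin{equation}\label{contain}
\ord_x\langle\phi,\eta(y)\rangle\ge k+1\qquad\text{whenever }\pi(x)=y.
\end{equation}

\subsection{The osculating spaces}

\begin{proposition}\label{generic}
For general $(\eta,\phi)\in P$ and every $x\in T$, the only $v\in V$ with $\ord_x\langle\phi,v\rangle\ge k+1$ are the multiples of $\eta(\pi(x))$.
\end{proposition}

\begin{proof}
We work in a dense open subset of $P$ on which Lemma~\ref{embed} holds. Fix $x\in T$ and put $y=\pi(x)$. It suffices to show that the pairs which violate the assertion at $x$ have codimension greater than $\varepsilon$.

Trivialize $M$ and $L$. Since $\pi$ is smooth at $x$, we can choose coordinates $t$ centered at $y$ and $(t,z)$ centered at $x$. For $0\le i\le k$, let $V_i\subset V$ be the span of the derivatives of $\eta$ at $y$ of order at most $i$. Then $\dim V_i/V_0=h_1+\dots+h_i$. By \eqref{contain}, the condition
\begin{equation}\label{bad}
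\langle\phi,v\rangle\in\mm_x^{k+1}
\end{equation}
depends only on the line spanned by $v$ in $V/V_0$.

Suppose first that $v\notin V_k$. Then $v$ does not annihilate the fiber of $\sK_\eta$ at $y$. So for fixed $\eta$ and $v$, \eqref{bad} imposes $\binom{n+k}{k}=N+\varepsilon$ independent linear conditions on $\phi$. The lines in $V/V_0$ depend on $N-1$ parameters. These $v$ therefore contribute a set of codimension at least $\varepsilon+1$.

For $v\in V_k$ we vary $\eta$ instead.

\smallskip\noindent\emph{Step 1: passing to jets.}
Through $\eta$, the elements of $V^*$ define functions of $t$. Cover $P_0$ by finitely many open sets, on each of which there is a fixed basis $\{e_a\}_{|a|\le k}\cup\{g_1,\dots,g_\rho\}$ of $V^*$ such that the $k$-jets of the $e_a$ at $y$ are independent. We work over one of these sets.

For a function $g$ and for $t$ near $y$, let $I_tg$ be the linear combination of the $e_a$ that has the same $k$-jet at $t$ as $g$. The vectors $\kappa_j(t)=g_j-I_tg_j$ form a local frame of $\sK_\eta$. Write
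\[
\phi=\sum_j\phi_j(t,z)\kappa_j(t),\qquad
\langle\phi,v\rangle=\sum_j\phi_j\psi_j,\qquad
\psi_j(t)=\langle\kappa_j(t),v\rangle .
\]
For given $v$, condition \eqref{bad} depends only on the $2k$-jet of $\eta$ at $y$ and on the $k$-jets of the $\phi_j$ at $x$. By the choice of $M$ and $L$, the map from $P$ to the space of these jets is a submersion. So we may compute codimensions in the space of jets.

We fix the jets of the $e_a$ and of the $\phi_j$, and the $k$-jets of the $g_j$. This fixes the spaces $V_i$. Only the terms of degrees $k+1,\dots,2k$ of the $g_j$ are allowed to vary. Let $v\in V_i\setminus V_{i-1}$, where $1\le i\le k$.

\smallskip\noindent\emph{Step 2: the $k$-jet of each $\psi_j$ varies over a coset of $\mm_y^{k+1-i}/\mm_y^{k+1}$.}
We have $v=(D\eta)(0)$ for an operator $D$ with constant coefficients and of order exactly $i$. Let $D_i\ne0$ be its part of order $i$. Adding to $g_j$ a form $g$ of degree $d\ge k+1$ subtracts from $\psi_j$ the function
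\[
Q(g)(t)=(D\,I_tg)(0).
\]

The span of the functions $e_a$ has a basis of the form $u^a+O(|u|^{k+1})$ with $|a|\le k$. Rescale $(t,u)$ by a factor that tends to $0$. In the limit this span becomes the space of polynomials of degree at most $k$. Hence, as a power series in $(t,u)$,
\[
(I_tg)(u)=\sum_{|a|\le k}\partial^ag(t)\frac{(u-t)^a}{a!}+(\text{terms of total degree}>d).
\]
Apply $D$ in the variable $u$ and set $u=0$. Then $Q(g)$ has no terms of degree less than $d-i$. By Euler's formula, its term of degree $d-i$ is
\begin{align*}
\sum_{|a|\le k-i}\partial^aD_ig(t)\frac{(-t)^a}{a!}
&=\sum_{l=0}^{k-i}(-1)^l\binom{d-i}{l}D_ig(t)\\
&=(-1)^{k-i}\binom{d-i-1}{k-i}D_ig(t).
\end{align*}
The coefficient is nonzero because $d\ge k+1$. Moreover $D_i$ maps the forms of degree $d$ onto the forms of degree $d-i$. Taking $d=k+1,\dots,k+i$ proves the claim.

\smallskip\noindent\emph{Step 3: counting conditions.}
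The $g_j$ vary independently. By Step 2, the $k$-jet of $\langle\phi,v\rangle$ is an affine function of their free coefficients, and its linear part has image
\[
\Bigl(\sum_j\phi_j\,\mm_y^{k+1-i}+\mm_x^{k+1}\Bigr)\Big/\mm_x^{k+1}.
\]
Since $\phi$ immerses the fiber through $x$, there are linear combinations $\chi_0,\dots,\chi_f$ of the $\phi_j$ such that $\chi_0(x)\ne0$ and $(t,\chi_1/\chi_0,\dots,\chi_f/\chi_0)$ is a coordinate system centered at $x$. The image contains the elements $\chi_0t^a$ with $k+1-i\le|a|\le k$. If $i\ge2$, it also contains the elements $\chi_lt^a$ with $1\le l\le f$ and $|a|=k-1$. All of these are linearly independent.

So if $i=1$, then \eqref{bad} has codimension at least $h_k$, while the lines in $V_1/V_0$ depend on $m-1$ parameters. If $i\ge2$, it has codimension at least
\[
h_{k+1-i}+\dots+h_k+fh_{k-1}\ \ge\ h_1+\dots+h_i+fh_{k-1},
\]
while the lines in $V_i/V_0$ depend on $h_1+\dots+h_i-1$ parameters. The union over all $v$ thus has codimension at least $h_k-m+1$ in the first case and $fh_{k-1}+1$ in the second. Both numbers exceed $\varepsilon$ by \eqref{numbers}.
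\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
Take a general pair $(\eta,\phi)$. By \eqref{contain}, the map $j_k$ has rank at most $N$ on $V$ at every point. By Proposition~\ref{generic}, it has rank $N$ along $T$. Hence $T\subset U_k$ and $\delta_k=\varepsilon$. For $x\in U_k$ the kernel of $j_k$ is spanned by $\eta(\pi(x))$. These lines vary with $x$, so $V\to H^0(X,L)$ is injective and $X\subset\PP^N$ is nondegenerate. Thus $\gamma^k=\eta\circ\pi$, and $\eta$ is an embedding.

In case (ii) we have $U_k=X$. In case (i), the image of $X\setminus U_k$ is closed in $Y$ and misses $\pi(T)$, so the general fiber lies in $U_k$.
\end{proof}

\begin{example}
Let $F$ be any smooth projective variety of positive dimension, and let $k\ge3$. For large $m$, the product $F\times\PP^m$ has a $k$-uninflected embedding whose $k$-th Gauss map is the projection to $\PP^m$. The same holds for $k=2$ if $\dim F\ge4$. If $F$ is a curve and $k\ge4$, one can take $m=2$. So for $k\ge4$ finiteness holds for uninflected surfaces and fails for uninflected threefolds.
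\end{example}

\section{Toric Gauss maps}\label{sec:toric}

Let $A$ be a finite set which affinely generates $\ZZ^n$. The variety $X_A$ is the closure of the torus $(\CC^*)^n$, embedded by the monomials $x^a$ with $a\in A$. Let $\Pol_k(A)\subset\CC^A$ be the space of functions on $A$ given by polynomials of degree at most $k$. Applying the operators $x_i\partial/\partial x_i$ shows that the osculating space at a point $x$ of the torus is the projectivization of
\[
(x^a)_{a\in A}\cdot\Pol_k(A),
\]
where functions on $A$ are multiplied pointwise; see \cite{Pe}.

The functions $c\in\CC^A$ with $c\cdot\Pol_k(A)\subset\Pol_k(A)$ form a unital subalgebra of $\CC^A$. They are therefore the functions that are constant on the parts of a certain partition of $A$.

\begin{definition}
The parts of this partition are the \textbf{$k$-components} of $A$. We write $\Lambda\subset\ZZ^n$ for the lattice generated by the differences of points that lie in a common $k$-component.
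\end{definition}

A partition is $k$-separated exactly when the indicator functions of its parts belong to the subalgebra, that is, when its parts are unions of $k$-components. In the language of matroids, the $k$-components are the connected components of the matroid of the jet matrix.

\begin{proposition}\label{components}
The fibers of $\gamma^k$ on the torus are the cosets of the subgroup $\Hom(\ZZ^n/\Lambda,\CC^*)$. In particular they have dimension $n-\rk\Lambda$, and $\gamma^k$ is birational onto its image if and only if $\Lambda=\ZZ^n$.
\end{proposition}

\begin{proof}
The fibers are the cosets of the stabilizer of $\Pol_k(A)$. A point $x$ lies in this stabilizer if and only if $a\mapsto x^a$ is constant on each $k$-component.
\end{proof}

A linear form vanishes on $\Lambda$ exactly when its level sets in $A$ are unions of $k$-components. This proves Theorem~\ref{toric}(i).

\begin{example}
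A partition is $1$-separated when the affine spans of its parts are in general position, so that $X_A$ is the join of the corresponding toric varieties. Thus we recover the result of \cite{FuI}. For $k\ge2$ no such structure is forced. In the last family of examples of \cite{DJL}, which are not Cayley sums, one $2$-component is contained in a line and all the others are single points.
\end{example}

\begin{proof}[Proof of Theorem~\ref{toric}(ii)]
Assume that $\gamma^k$ is not constant. Choose a vertex of the convex hull of $A$. As $X_A$ is smooth, there are lattice coordinates in which this vertex is $0$ and $\{e_1,\dots,e_n\}\subset A\subset\NN^n$. At the corresponding fixed point the monomial $x^a$ has order $|a|$. Split $A=A_{\le k}\sqcup A_{>k}$ according to $|a|$. The set $A_{>k}$ is not empty, because $\gamma^k$ is not constant.

Since $X_A$ is uninflected, $\dim\Pol_k(A)=|A_{\le k}|$. For $b\in\NN^n$ with $|b|\le k$, consider the polynomial of degree $k$
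\[
p_b(u)=\binom{k-|u|}{k-|b|}\prod_{i=1}^n\binom{u_i}{b_i}.
\]
It equals $1$ at $b$ and vanishes at all other $u\in\NN^n$ with $|u|\le k$. Hence the restriction map $\Pol_k(A)\to\CC^{A_{\le k}}$ is surjective, and so it is bijective. For $a\in A_{>k}$, we have $p_b(a)\ne0$ if and only if $b\le a$ in each coordinate. We deduce:
\begin{quote}
$(*)$ If $a\in A_{>k}$, $0\le b\le a$ and $|b|\le k$, then $b$ belongs to $A$ and to the $k$-component of $a$.
\end{quote}
Indeed, otherwise the product of $p_b$ with the indicator function of that component would be a nonzero element of $\Pol_k(A)$ that vanishes on $A_{\le k}$.

\smallskip\noindent\emph{Birationality.}
By $(*)$, the $k$-component $A_0$ of $0$ contains $A_{>k}$ and every point of $A$ that lies below a point of $A_{>k}$. For any other $b\in A$, the polynomial $p_b$ restricts to the indicator function of $b$, so $\{b\}$ is a $k$-component. Thus $A_0$ is the only $k$-component with more than one point. The vertex was arbitrary, so $A_0$ contains all vertices.

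In particular, $A_0$ contains a point with positive $i$-th coordinate. By the description of $A_0$, so does $A_{>k}$. Then $e_i\in A_0$ by $(*)$. Hence $\Lambda=\ZZ^n$, and $\gamma^k$ is birational by Proposition~\ref{components}.

\smallskip\noindent\emph{Finiteness.}
Suppose that $\gamma^k$ is not finite. The pullback of the Pl\"ucker line bundle is then nef and not ample. By the toric Kleiman criterion \cite[Theorem 6.3.13]{CLS}, it has degree $0$ on some invariant curve $C$. So $K_x=K$ is constant on $C$.

Choose the coordinates so that $C$ corresponds to the edge from $0$ to $\ell e_1$, with $\ell>0$. The lattice coordinates at the second vertex are $u_2,\dots,u_n$ and
\[
u_1'=\ell-u_1+\lambda(u),
\]
where $\lambda$ is a linear form in $u_2,\dots,u_n$. Take $a\in A_{>k}$. Then $x^a\in K$ vanishes to order greater than $k$ along all of $C$, so $\mu=a_2+\dots+a_n>k$. From $u_1'(a)\ge0$ we get $\lambda(a)\ge-\ell$.

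Write $(0,a_2,\dots,a_n)$ as a sum of $\mu$ unit vectors, and let $b$ be the sum of $k$ of them on which $\lambda$ is largest. Then
\[
\lambda(b)\ge\frac k\mu\,\lambda(a)>-\ell,
\]
and $b\in A$ by $(*)$. The monomial $x^b$ has order $k$ at the first fixed point of $C$, so $x^b\notin K$. At the second it has order $k+\ell+\lambda(b)>k$, so $x^b\in K$. This is a contradiction.
\end{proof}

\end{document}
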